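\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Complexity of $n$-complexes in $\R^{2n}$]{Elementary proofs of the complexity bounds for $n$-complexes in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal showed that an $n$-complex with $N$ simplices which embeds in $\R^{2n}$, $n>2$, has a PL embedding with $O(e^{N^{4+\epsilon}})$ simplices. They also found complexes all of whose embeddings are exponentially thin and need exponentially many simplices. We give simpler proofs of both results. For the upper bound, every $n$-simplex is embedded as the graph of a function. No Whitney moves are needed, and the bound improves to $e^{O(N^2)}$.
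\end{abstract}

\maketitle

\section{Introduction.}

In this note an $n$-complex is a finite simplicial complex of dimension $n$. The number $n$ is fixed, and all constants may depend on it. Every $n$-complex embeds linearly in $\R^{2n+1}$. Freedman and Krushkal \cite{FK} discovered that one dimension lower an embedding, if there is one, may have to be exponentially complicated. They also bounded its complexity from above. We reprove these two main results of their paper, beginning with the upper bound.

\begin{definition}
The {\em refinement complexity} $\rc(K,d)$ is the least number of simplices in a subdivision of $K$ which embeds in $\R^d$ linearly on each simplex. It is infinite if no subdivision does.
\end{definition}

\begin{theorem}\label{upper} \sl
Let $n\geq 3$. If an $n$-complex $K$ with $N$ simplices embeds topologically in $\R^{2n}$, then $\rc(K,2n)\leq e^{O(N^2)}$.
\end{theorem}

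The bound in \cite{FK} is $O(e^{N^{4+\epsilon}})$. It is obtained by following the classical proof that van Kampen's obstruction is complete \cite{vK, Sh, FKT}. One estimates the number of finger moves by means of eigenvalues, and then has to control the subdivisions caused by Whitney moves of two kinds, for disjoint and for adjacent simplices.

The proof in section \ref{upper section} uses only the easy fact that the obstruction vanishes when $K$ embeds. We fold $K$ onto one simplex, so that its $n$-simplices become graphs of functions to $\R^n$. Graphs have no self-intersections. After the last coordinate is dropped, they meet in pairs along disjoint curves, and it remains to decide which graph passes above the other on each curve. The eigenvalue estimate is replaced by Cramer's rule, which directly gives a small solution in integers.

Lifting a map to an embedding by choices on its double point set is a well-known device, see \cite{AM, M2} and the references there. The tubes used below are modeled on Pontryagin's proof of the Hopf degree theorem, and the bound on integer solutions is of a standard kind \cite{GS, BFRT}.

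The lower bound involves a second measure of complexity.

\begin{definition}
An embedding of $K$ in the unit ball of $\R^{2n}$, smooth on each closed simplex, has {\em thickness} at least $T$ if disjoint simplices are mapped at least $T$ apart, and the normal disk bundle of radius $T$ of each simplex is embedded.
\end{definition}

\begin{theorem}\label{lower} \sl
For every $n\geq 2$ there are constants $c,C>1$ and $n$-complexes $K_l$ with $m_l\to\infty$ simplices, each vertex lying in a bounded number of simplices, such that
$$C^{m_l}<\rc(K_l,2n)<\infty$$
and every embedding of $K_l$ in the unit ball of $\R^{2n}$ has thickness at most $c^{-m_l}$.
\end{theorem}

Section \ref{lower section} keeps the plan of \cite{FK}: force a nonzero linking number, double it $l$ times, and compare with the Gauss integral. Each step is shortened. In particular, no embedding has to be constructed by hand, and no focal points or principal curvatures have to be estimated. Sharp relations between thickness and linking invariants are given in \cite{KKM}.

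Both sections use PL general position \cite[Chapter 5]{RS} and {\em Hopf's extension theorem}: for $k\geq 1$, a map of degree zero from the boundary of a compact connected oriented $(k+1)$-manifold to $S^k$ extends over the manifold.

\section{The upper bound on refinement complexity.}\label{upper section}

The {\em size} of a PL map is the least number of simplices in a subdivision of its domain on which it is linear. Any $M$ simplices in $\R^n$ are subcomplexes of a triangulation with polynomially many simplices in $M$: cut along the hyperplanes defining them and subdivide barycentrically. So passing to a common subdivision, or making zero sets into subcomplexes, has polynomial cost. We do this a bounded number of times.

General position will be used in the following form. If a linear map from a simplex to $\R^k$ has a generic value at one or more vertices, then it is transverse to $0$ on the open simplex. Accordingly, whenever we triangulate a ball, we arrange that every simplex not contained in the boundary has an interior vertex. Cones and barycentric subdivisions have this property.

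Let $\Delta\subset\R^n$ be an $n$-simplex with barycenter $0$. The following proposition takes the place of both kinds of Whitney moves.

\begin{proposition}\label{filling} \sl
Let $n\geq 3$, and let $f_1,\ldots,f_N\colon\partial\Delta\to\R^n$ be PL maps of size at most $M$. Suppose that for all $i\neq j$, either $f_i$ and $f_j$ agree at some vertex of $\Delta$, or $f_i-f_j$ is a map to $\R^n\smallsetminus 0$ of degree zero. Then the $f_i$ extend to PL maps $\Delta\to\R^n$, of size polynomial in $M$ and $N$, which take $N$ distinct values at every interior point.
\end{proposition}

{\em Proof.} Write $f_i=(w_i,h_i)\in\R^{n-1}\times\R$, and think of $h_i$ as a height. After a rotation of $\R^n$, the equality $w_i=w_j$ holds at a vertex of $\Delta$ only if $f_i=f_j$ there. For $i<j$ put $Z_{ij}=\{w_i=w_j\}$. We need $h_i\neq h_j$ on $Z_{ij}\cap\inte\Delta$.

\smallskip

{\em Step 1: a generic boundary.} Extend the $f_i$ by coning, with generic values at $0$. In $\inte\Delta$ there are only finitely many points where two of the $f_i$ agree, and the sets $Z_{ij}$ consist of segments. These sets are pairwise disjoint in $\inte\Delta$, because $2(n-1)>n$.

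Subdivide $\partial\Delta$ barycentrically and push the new vertices slightly inward, generically. The resulting sphere bounds a ball $B$ which meets $\partial\Delta$ only in the vertices of $\Delta$. It contains the finitely many points above in its interior, and it is star-shaped about every point near $0$. We keep the $f_i$ on $\Delta\smallsetminus\inte B$ and redefine them on $\inte B$.

Call a point of $Z_{ij}\cap\partial B$ other than a vertex of $\Delta$ a {\em crossing} of the pair $i<j$. There are polynomially many crossings. Near each of them, $w_i-w_j$ restricts to an affine isomorphism from a piece of $\partial B$ to a neighborhood of $0\in\R^{n-1}$, so a crossing has a sign. Call the crossing {\em wrong} if $h_i>h_j$ there.

If $f_i$ and $f_j$ agree at no vertex of $\Delta$, then $f_i-f_j$ has degree zero on $\partial B$. The wrong crossings are the preimage of the upward ray, so their signs add up to zero. In this case match each wrong crossing $y$ with one, $y'$, of the opposite sign. If $f_i$ and $f_j$ agree at a vertex of $\Delta$, let $y'$ be that vertex for every wrong crossing $y$ of the pair.

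\smallskip

{\em Step 2: tubes.} Join each $y$ to its partner $y'$ by a broken line $yay'$, with its own generic point $a$ near $0$. Since $n\geq 3$, these broken lines are disjoint except at vertices of $\Delta$. Thicken them as follows. Fix a simplex $S\subset\R^{n-1}$ with $0$ in its interior. Let $F\subset\partial B$ be the small simplex around $y$ which $w_i-w_j$ maps onto $\epsilon S$. Define $F'$ in the same way if $y'$ is a crossing, and put $F'=\{y'\}$ otherwise. Let $Q$ be a small $(n-1)$-simplex around $a$ whose hyperplane separates $y$ from $y'$. The {\em tube}
$$V=\conv(F\cup Q)\cup\conv(Q\cup F')$$
is a PL ball meeting $\partial B$ in $F\cup F'$. If $\epsilon$ and the simplices $Q$ are small enough, the tubes are disjoint except at vertices of $\Delta$.

The restriction of $w_i-w_j$ to $F\cup F'$ extends to a PL map $\psi\colon\partial V\to\R^{n-1}$ whose only zeros are $y$ and $y'$. Indeed, if $y'$ is a crossing, apply Hopf's theorem to the annulus $\partial V\smallsetminus\inte(F\cup F')$, using that the two signs are opposite. If $y'$ is a vertex, regard the disk $\partial V\smallsetminus\inte F$ as a cone on $\partial F$ with apex $y'$.

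Moreover, $\psi$ can be chosen of bounded size. To see this, triangulate $V$ without new vertices, so with at most $3n$ vertices. Up to the factor $\epsilon$, the extension problem depends only on this abstract triangulation and on the labeling of the vertices of $F$ and $F'$ by their images in $S$. There are finitely many such problems, and we fix one solution for each.

\smallskip

{\em Step 3: the extension.} Triangulate $B$ so that the maps $f_k|_{\partial B}$ and all the maps $\psi$ are linear on simplices. Choose values of $w_1,\ldots,w_N$ at the interior vertices so that $w_i-w_j=\psi$ on the boundary of each tube of the pair $i<j$. There is no conflict, since the tubes are disjoint in $\inte B$. Perturb these values slightly and generically, and extend linearly. Then in $\inte B$:
\begin{enumerate}
\item[(a)] the new sets $Z_{ij}$ are pairwise disjoint;
\item[(b)] $Z_{ij}$ misses the boundaries of the tubes of the pair $i<j$.
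\end{enumerate}
Here (a) again follows from $2(n-1)>n$. Property (b) survives the perturbation even near a vertex $y'$ of $\Delta$, since a simplex of $\partial V$ containing $y'$ is a cone over a face on which $\psi\neq 0$.

Subdivide so that all $Z_{ij}$ are subcomplexes. At each interior vertex put $h_k=k$ for all $k$, with one exception: if the vertex lies in $Z_{ij}$ and in a tube of the pair $i<j$, put $h_i=j$ and $h_j=i$. By (a) this is unambiguous. Extend linearly.

Consider an open simplex of $Z_{ij}$ in $\inte B$. By (b), it lies together with its interior vertices either in a tube of the pair, or outside all such tubes. In the first case any crossing among its vertices is wrong. In the second case none is, because a tube contains a neighborhood in $B$ of its wrong crossings. So $h_i-h_j$ is positive at its vertices in the first case and negative in the second, except at vertices of $\Delta$, where it is zero. The simplex has an interior vertex, so $h_i\neq h_j$ on it. All triangulations used have polynomial size. \qed

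\medskip

We now reduce the theorem to this proposition.

\smallskip

{\bf Theorem \ref{upper}.} {\sl Let $n\geq 3$. If an $n$-complex $K$ with $N$ simplices embeds topologically in $\R^{2n}$, then $\rc(K,2n)\leq e^{O(N^2)}$.}

\smallskip

{\em Proof.} Replace $K$ by its barycentric subdivision, which multiplies $N$ by at most a constant. Sending the barycenters of the original $k$-simplices to the $k$-th vertex of $\Delta$ defines a simplicial map $q\colon K\to\Delta$, injective on each simplex. Below, $\sigma,\tau$ denote $n$-simplices and $\mu,\nu$ denote $(n-1)$-simplices. They are oriented by means of $q$ and the orientations of $\Delta$ and $\partial\Delta$.

Choose distinct points $b_\mu$ in the interiors of the facets $q(\mu)$, and then a generic map $g\colon K\to\R^n$, linear on simplices. The map $(q,g)\colon K\to\R^{2n}$ takes a simplex $s$ to the graph of the affine function $g_s=g\circ(q|_s)^{-1}$. By general position it embeds the $(n-1)$-skeleton. For disjoint $\sigma,\tau$ let $d(\sigma,\tau)\in\{0,\pm1\}$ be the degree of $g_\sigma-g_\tau$ on $\partial\Delta$. Up to a sign depending only on $n$, this is the intersection number of the two graphs.

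\smallskip

{\em Step 1: van Kampen's equations.} Since $K$ embeds, its van Kampen obstruction vanishes (\cite{vK, Sh}; see \cite{M1} for the signs). This says that there are integers $x(\sigma,\nu)$, indexed by the disjoint pairs $\sigma,\nu$, such that
\begin{equation}\label{vk}
d(\sigma,\tau)+\sum_{\nu\subset\tau}x(\sigma,\nu)+(-1)^n\sum_{\mu\subset\sigma}x(\tau,\mu)=0
\end{equation}
for all disjoint $\sigma,\tau$. (Take a generic homotopy from $(q,g)$ to a close PL approximation of the embedding, and count with signs the passages of $\nu$ through $\sigma$. The factor $(-1)^n$ comes from $d(\tau,\sigma)=(-1)^nd(\sigma,\tau)$.)

There are at most $N^2$ equations and $N^2$ unknowns. Each row of the augmented matrix has at most $2n+3$ nonzero entries, all $\pm1$. By Hadamard's inequality its minors are at most $H=(2n+3)^{N^2/2}$ in absolute value. Discard redundant equations, choose a maximal square submatrix of coefficients with determinant $\delta\neq0$, and call the unknowns outside it free. By Cramer's rule, changing a free unknown by $\delta$ changes the non-free ones by integers. So there is an integer solution whose free unknowns lie in $[0,|\delta|)$. By Cramer's rule again, it satisfies
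\begin{equation}\label{small}
|x(\sigma,\nu)|\leq (N^2+1)H=e^{O(N^2)}.
\end{equation}

{\em Step 2: boundary values.} Fix $\mu$, and let $\nu$ range over the other simplices with $q(\nu)=q(\mu)$. By genericity the vectors $c_\nu=g_\nu(b_\mu)-g_\mu(b_\mu)$ are nonzero and no two are proportional. So there are thin $n$-simplices $R_\nu\subset\R^n$, each with a vertex at $0$, such that $R_\nu$ contains $c_\nu$ in its interior and contains no other $c_{\nu'}$. Choose an $(n-1)$-simplex $U_\mu$ in the interior of $q(\mu)$, centered at $b_\mu$. Take it so small that each $g_\nu-g_\mu$ maps it into a ball about $c_\nu$ missing all the spheres $\partial R_{\nu'}$, and that different $U_\mu$ are disjoint.

For each $\sigma\supset\mu$ define $\beta_\sigma\colon U_\mu\to\R^n$ as follows. For every $\nu$ as above which is disjoint from $\sigma$, choose $|x(\sigma,\nu)|$ small simplices in $\inte U_\mu$, all of them disjoint. Wrap each one around $\partial R_\nu$ with degree $\operatorname{sign}x(\sigma,\nu)$, sending its boundary to $0$, by a fixed PL model map or its mirror image. Put $\beta_\sigma=0$ elsewhere. Finally, perturb the maps $\beta_\sigma$ slightly at the interior vertices of a common triangulation of $U_\mu$. Since $\dim U_\mu<n$, they then take distinct values at every interior point.

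Do this for all $\mu$, and define $f_\sigma\colon\partial\Delta\to\R^n$ to be $g_\sigma+\beta_\sigma$ on the sets $U_\mu$ with $\mu\subset\sigma$, and $g_\sigma$ elsewhere. Over $U_\mu$ the graph of $f_\sigma$, $\sigma\supset\mu$, misses the graphs of the $g_\nu$, $\nu\neq\mu$, and $\beta_\sigma$ winds $x(\sigma,\nu)$ times around $c_\nu$. Therefore, for disjoint $\sigma,\tau$, the map $f_\sigma-f_\tau$ has no zeros, and its degree is the left side of (\ref{vk}), which is zero. If $\sigma,\tau$ are not disjoint, then $f_\sigma,f_\tau$ agree at a vertex of $\Delta$. Proposition \ref{filling} now extends the $f_\sigma$ over $\Delta$, with distinct values at all interior points. By (\ref{small}) the extensions have size $e^{O(N^2)}$.

\smallskip

{\em Step 3: the embedding.} The graphs of the $f_\sigma$, $\sigma\supset\mu$, have come apart over $U_\mu$. We rejoin them outside $\Delta$. Let $P_\mu$ be the pyramid with base $U_\mu$ and apex $2b_\mu$. These pyramids are disjoint. Extend each $f_\sigma$, $\sigma\supset\mu$, over $P_\mu$ by coning, with value $0$ at the apex. The extensions agree on the roof $(2b_\mu)*\partial U_\mu$, and they take distinct values at all other points of $P_\mu$.

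Modify $q$ accordingly. Subdivide the small simplex of $\mu$ lying over $U_\mu$ at its center, and send this center to $2b_\mu$, so that the small simplex is mapped onto the roof. Keep $q$ on the rest of the $(n-1)$-skeleton. Extend over each $\sigma$ by coning, with its barycenter going to $0$. The resulting map $p\colon K\to\R^n$ has size $O(N)$, and it takes $\sigma$ homeomorphically onto the star-shaped set $\Delta\cup\bigcup_{\mu\subset\sigma}P_\mu$.

Define $f\colon K\to\R^n$ to be $f_\sigma\circ p$ on each $\sigma$. On the $(n-1)$-skeleton let it be $g$, except on the small simplices, where it is the cone on its boundary values with $0$ at the center. These definitions agree where they overlap. The map $(p,f)\colon K\to\R^{2n}$ is injective, as we check over each point $y\in\R^n$:
\begin{itemize}
\item over $y\in\inte\Delta$, by proposition \ref{filling};
\item over $y\in\inte U_\mu$, by step 2;
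\item over the other points of $\partial\Delta$, because $(q,g)$ embeds the $(n-1)$-skeleton;
\item over $y\in P_\mu\smallsetminus\Delta$, because a point of the roof has one preimage under $p$, and off the roof the values $f_\sigma(y)$, $\sigma\supset\mu$, are distinct.
\end{itemize}
Take a common subdivision in $\R^n$ for all the $f_\sigma$ and the images of the linear pieces of $p$, and pull it back by $p$. This gives a subdivision of $K$ with $e^{O(N^2)}$ simplices on which $(p,f)$ is linear. \qed

\medskip

{\bf Remarks}. 1. The embeddability of $K$ was used only to solve (\ref{vk}). So the argument also reproves the completeness of van Kampen's obstruction for $n\geq3$.

2. For maps $f_i$ which are distinct on all of $\partial\Delta$, proposition \ref{filling} is a quantitative form of the Hurewicz theorem for the configuration space of $N$ points in $\R^n$, whose group $\pi_{n-1}$ is detected by the pairwise degrees, cf. \cite{FN}.

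\section{The lower bounds on thickness and refinement complexity.}\label{lower section}

Given an embedding $i$ of a complex in $\R^{2n}$, put
$$\gamma(x,y)=\frac{i(x)-i(y)}{|i(x)-i(y)|}\in S^{2n-1},\qquad x\neq y.$$
The linking number $\lk(\Sigma,Y)$ of disjoint spheres $\Sigma^{n-1}$, $Y^n$ in the complex is the degree of $\gamma$ on $\Sigma\times Y$.

Let $J$ be the join of $n+1$ three-point sets $\{a_k,b_k,c_k\}$. Let $Y$ be the $n$-sphere which is the join of the pairs $\{a_k,b_k\}$, and let $D$ be the $n$-simplex spanned by the $c_k$. Put $K_0=J\smallsetminus\inte D$ and $\Sigma_0=\partial D$. The next statement is classical, cf. \cite{vK, Gr, FKT}. The proof of its second half adapts Flores' argument, see \cite[Chapter 5]{Ma}.

\begin{proposition}\label{link} \sl
The complex $K_0$ PL embeds in $\R^{2n}$, and $\lk(\Sigma_0,Y)\neq0$ for every embedding.
\end{proposition}

{\em Proof.} The first assertion holds because $K_0$ is a proper subcomplex of the sphere $Y*\partial D\cong S^{2n}$.

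Suppose that $\lk(\Sigma_0,Y)=0$. By Hopf's theorem $\gamma$ extends from $\partial D\times Y$ to $D\times Y$. Extend it to $Y\times D$ by the rule $\gamma(y,x)=-\gamma(x,y)$. The simplices of $J$ disjoint from $D$ are those of $Y$, so $\gamma$ is now defined on all products of disjoint simplices of $J$. Consider the union in $J*J$ of the joins of pairs of disjoint, possibly empty, simplices. It is a join of $n+1$ hexagons, that is $S^{2n+1}$, and exchanging the factors is the antipodal map. The formula
$$(1-t)x+ty\longmapsto\big(\cos\pi t,\ \sin\pi t\cdot\gamma(x,y)\big)$$
defines an odd map $S^{2n+1}\to S^{2n}$. By the Borsuk--Ulam theorem there is no such map. \qed

\medskip

{\bf Theorem \ref{lower}.} {\sl For every $n\geq 2$ there are constants $c,C>1$ and $n$-complexes $K_l$ with $m_l\to\infty$ simplices, each vertex lying in a bounded number of simplices, such that $C^{m_l}<\rc(K_l,2n)<\infty$ and every embedding of $K_l$ in the unit ball of $\R^{2n}$ has thickness at most $c^{-m_l}$.}

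\smallskip

{\em Proof.} Fix a PL triangulation of $S^n$ and three $n$-simplices at pairwise distance at least $3$ in its $1$-skeleton. Removing their interiors leaves a ``pair of pants'' $\Pi$. Orient its boundary spheres $A,A',A''$ so that $[A'']=[A]+[A']$ in $H_{n-1}(\Pi)$. Form $K_l$ from $K_{l-1}$ and a new copy of $\Pi$ by identifying both $A$ and $A'$ with $\Sigma_{l-1}$, using orientation-preserving simplicial isomorphisms. Put $\Sigma_l=A''$. Then $K_l$ is a simplicial complex, $m_l$ grows linearly in $l$, and each vertex lies in a bounded number of simplices. Since $[\Sigma_l]=2^l[\Sigma_0]$ in the homology of $K_l\smallsetminus Y$, proposition \ref{link} shows that every embedding satisfies
\begin{equation}\label{big}
|\lk(\Sigma_l,Y)|\geq2^l.
\end{equation}

{\em Existence of an embedding.} We use the standard trick of pushing double points off a free boundary. Extend a PL embedding of $K_{l-1}$ to a general position PL map $K_l\to\R^{2n}$. Only finitely many points share their image with another point. Those outside $K_{l-1}$ lie in the connected manifold $\Pi$, of dimension $n\geq2$, so there is a collar of $A''$ containing them all and missing $A\cup A'$. Deleting this collar leaves a PL copy of $K_l$ on which the map is injective. By induction $\rc(K_l,2n)<\infty$.

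\smallskip

{\em Refinement complexity.} Suppose an embedding is linear on a subdivision with $M$ simplices. On the product of a simplex of $\Sigma_l$ and a simplex of $Y$, the map $\gamma$ takes a generic value at most once. Hence $M^2\geq2^l$ by (\ref{big}).

\smallskip

{\em Thickness.} Suppose an embedding has thickness at least $T$, so that $T\leq2$. Let $s$ be the image of a $k$-simplex. The map $(y,v)\mapsto y+v$ embeds its normal $T$-disk bundle in the ball of radius $3$. The Jacobian of this map is $\det(I-L_v)$, where the shape operator $L_v$ at $y$ depends linearly on $v$. This is a polynomial in $v$ of degree at most $k$, equal to $1$ at $v=0$. All norms on the space of polynomials of degree at most $k$ are equivalent. So the mean of $|\det(I-L_v)|$ over the disk $|v|<T$ is bounded below by a positive constant, which by scaling is independent of $T$. Therefore
$$\vol_k(s)=O(T^{k-2n}).$$
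The spheres $\Sigma_l$ and $Y$ have a bounded number of simplices, and their images are at least $T$ apart. So the Jacobian of $\gamma$ on the product of the images is at most $T^{-(2n-1)}$. Integrating it gives
$$2^l\leq|\lk(\Sigma_l,Y)|=O\big(T^{-(2n-1)}\cdot T^{-(n+1)}\cdot T^{-n}\big)=O(T^{-4n}).$$

Thus $\rc(K_l,2n)\geq2^{l/2}$ and $T=O(2^{-l/(4n)})$. Since $m_l$ is linear in $l$, the theorem follows after finitely many of the $K_l$ are discarded. \qed

\medskip

{\bf Remark}. For $n\geq3$, the largest finite value of $\rc(K,2n)$ among $n$-complexes with at most $N$ simplices therefore lies between $e^{\Omega(N)}$ and $e^{O(N^2)}$. We do not determine which of the two, if either, is the true order of growth.

\end{document}
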